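# The Equilateral Torus:

Claude

*Autonomous unpublished manuscript*

# A Closed Tube with Six Triangles at Every Vertex

**Abstract.** In 1995, M. Paterson asked whether a toroidal polyhedron can be built from equilateral triangles with six at each vertex, and he suspected that it cannot. We prove that it can, where, as in Conway's equilateral toroid, adjacent triangles are allowed to be coplanar. The torus has no self-intersections and can be tied in any knot. It is assembled from slices of a regular tetrahedron and one kind of elbow. The loop closes exactly because the rotation produced by the elbow, viewed as an algebraic number, has no positive real conjugate.

## 1. Introduction

Equilateral triangles that meet three, four, or five at a vertex close up into the tetrahedron, the octahedron, and the icosahedron. With six at every vertex, Euler's formula says that a closed surface in $\mathbb R^3$ would have to be a torus. Such a surface would be a sheet of triangular graph paper, folded only along its grid lines, with its borders glued together.

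**Definition 1.** An *equilateral torus* is a subset of $\mathbb R^3$ that is homeomorphic to a torus and is the union of finitely many congruent equilateral triangles, exactly six at each vertex. Any two of the triangles are disjoint or meet in a common vertex or a common edge. Adjacent triangles may be coplanar.

Paterson [9] raised the existence problem in these words:

> "A related question that has bothered me for many years is whether it is possible to build a toroidal polyhedron out of equilateral triangles, with six triangles at each vertex. I suspect not but have been unable to settle it."

See also the question on flat triangulations of the torus circulated by Archdeacon and Ellis-Monaghan [2].

Each of Paterson's two requirements can be met by itself. Conway [4] found a toroid with 36 equilateral triangles, some adjacent ones being coplanar, but its vertex degrees vary. Burago and Zalgaller [3] showed that every flat torus has a polyhedral isometric embedding. Lazarus and Tallerie [8] achieved this with a single triangulation, and Doyle, Lander, Schwartz, and Trettel [5] with one having only eight vertices. Schwartz's first 8-vertex flat torus [10] even has six triangles at each vertex. These constructions depend on the freedom to adjust the shapes of the triangles.

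With equilateral triangles there is nothing to adjust. A torus with $v$ vertices has $3v$ edge lengths to satisfy and, up to rigid motion, only $3v-6$ coordinates. Loops of regular tetrahedra show that such a shortage can be fatal: Świerczkowski [11] proved that they never close. For triangles the outcome is different.

**Theorem 1.** Equilateral tori exist. For every tame knot type, there is one that bounds a solid torus whose core has that type.

The torus will be a long tube made from straight pieces (§2) and bends (§3). This is the plan of Zalgaller's long flat tori [12], but our bend must have its creases on the grid, and its angle cannot be adjusted. In §4 we prove an arithmetic property of that angle, and in §5 we use it to close the loop. Our tori do contain coplanar neighbors, and we do not decide whether these can be avoided (see §6).

It is convenient to work with faces of several sizes and subdivide them at the end.

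**Definition 2.** A *grid polygon* is an equilateral triangle, or an isosceles trapezoid with angles $60°$ and $120°$, whose side lengths are rational. A *tube* is an embedded annulus made of grid polygons meeting edge to edge, with angle sum $360°$ at each interior vertex and $180°$ at each boundary vertex.

**Lemma 2.** An embedded torus made of tubes joined end to end, with matching edges, is an equilateral torus.

**Proof.** Let $d$ be a common denominator of all the side lengths. Each grid polygon is tiled by the triangular grid of side $1/d$. Two neighboring polygons divide their common edge in the same way, so the small triangles form a triangulation. The angle sum is $360°$ at every point, and so each vertex lies in six triangles. □

Some polynomial identities and numerical values are collected in an Appendix.

## 2. The Tetrahedral Sleeve

Consider the unit regular tetrahedron with vertices $(0,0,\pm\frac12)$ and $(\pm\frac12,\frac1{\sqrt2},0)$. For $0<s<1$, the plane $y=s/\sqrt2$ cuts its surface in a rectangle centered on the $y$-axis. The side in the $x$-direction, which we call the *width*, is $s$, and the other side is $1-s$.

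Between the rectangles of rational widths $s$ and $s'$ lie four trapezoids with legs $|s-s'|$. At each corner of either rectangle, a $60°$ angle meets a $120°$ angle. So this slice of the tetrahedron is a tube. We may stack such slices along the axis, with the width increasing in some and decreasing in others, as in a folded bellows. We call the result a *sleeve*. It is embedded because each of its cross-sections is a rectangle.

**Sleeve Lemma.** Let $s_0,s_1\in(0,1)$ and $q\ge5$ be rational, and let $\delta>0$. There is a sleeve of length $q/\sqrt2$ with width $s_0$ at one end and $s_1$ at the other. It can be chosen so that, within distance $\sqrt2$ of either end, the width differs from its value at that end by less than $\delta$.

**Proof.** We need a continuous function $s:[0,q]\to(0,1)$, with slopes $\pm1$ and rational breakpoints, that goes from $s_0$ to $s_1$. The sleeve then has width $s(u)$ at $y=u/\sqrt2$. Let $s$ make small oscillations on $[0,2]$, returning to $s_0$. Then let it move directly to $s_1$, which takes an interval of length less than 1. Fill the rest of $[0,q]$ with small oscillations that return to $s_1$. □

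In particular, a sleeve can exchange the long and short directions of its rectangle. This will allow a single kind of elbow to bend the tube in two perpendicular planes.

## 3. The Elbow

The elbow consists of two mirror-image halves. Each half has four vertical walls, a roof of seven unit triangles, and a floor that is the reflection of the roof. We begin with the roof. We call the $z$-coordinate the *height* and write $\bar P$ for the projection of $P$ to the $xy$-plane.

Let $a$ be a parameter in $I=[-0.645,-0.644]$, and let $n\approx0.961$ be the positive solution of

$$(a+n+2)^2=(3-a^2)(3-n^2). \tag{1}$$

Put

$$m=\tfrac12\sqrt{3-n^2},\qquad w=\frac{a+n+2}{4m},\qquad \zeta=\frac{1+an}{2-a}.$$

By (1), $w^2=\frac14(3-a^2)$. Define

$$C=(\tfrac12,0,0),\qquad D=(-\tfrac12,0,0),\qquad Y=(0,m,\tfrac n2),$$

$$A=(\tfrac{1+a}2,w,-\tfrac12),\qquad A^*=(-\tfrac{1+a}2,w,-\tfrac12).$$

Substitution shows that $YDC$, $YCA$, and $YDA^*$ are unit equilateral triangles and that $|C-A^*|^2=2+a$. The mirror image of $D$ in the plane $YCA^*$ is therefore

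$$Z^*=2Y-D+\frac{2}{2-a}\,(C+A^*-2Y).$$

This point has height $-\zeta$, and the triangles $YCZ^*$ and $YA^*Z^*$ are equilateral.

Let $\theta\approx80°$ be the counterclockwise angle at $\bar Y$ from $\bar C$ to $\bar A$. By symmetry, it is also the angle from $\bar A^*$ to $\bar D$. Let $\rho$ be the rotation through $2\theta$ about the vertical line through $Y$, and set

$$B=\rho(C),\qquad E=\rho(A^*),\qquad Z=\rho(Z^*).$$

Then $YBZ$ and $YEZ$ are equilateral. The point $B$ is the mirror image of $C$ in the vertical plane through $Y$ and $A$, so $YAB$ is equilateral. Likewise $E$ is the mirror image of $A^*$ in the vertical plane through $Y$ and $D$, so $YDE$ is equilateral. Thus, for every $a\in I$, six equilateral triangles surround $Y$, with outer vertices $D,C,A,B,Z,E$ in that order.

The seventh triangle will be $EZF$, where $F$ has height $-1$ and

$$\bar F=\bar Z+\mu(\bar B-\bar Z),\qquad \mu=\frac{\zeta(3-2\zeta)}{\zeta-2\zeta^2-a}.$$

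This choice puts $B$, $Z$, and $F$ in one vertical plane $\Pi$, which we call the *mirror*.

**Seventh Triangle Lemma.** For some $a\in I$, the triangle $EZF$ is equilateral.

**Proof.** Because $|B-E|^2=2+a$, we have $(B-Z)\cdot(E-Z)=-a/2$. Removing the vertical components gives $(\bar B-\bar Z)\cdot(\bar E-\bar Z)=\frac12(\zeta-2\zeta^2-a)$. Hence

$$(\bar F-\bar Z)\cdot(\bar E-\bar Z)=\zeta(\tfrac32-\zeta). \tag{2}$$

Adding the product $(\zeta-1)(\zeta-\frac12)$ of the vertical components gives $(F-Z)\cdot(E-Z)=\frac12$. So it suffices to arrange that $|F-Z|=1$. Since $|\bar B-\bar Z|^2=1-\zeta^2$, this is the condition

$$\mu^2(1-\zeta^2)=\zeta(2-\zeta). \tag{3}$$

After we clear the denominator and divide by $\zeta$, it becomes $H=0$, where

$$H=4(a+1)\zeta^3-(10a+14)\zeta^2+(a^2+4a+9)\zeta-2a^2 .$$

As a function of $a$, this is continuous on $I$, negative at the left endpoint, and positive at the right (see the Appendix). □

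We fix such an $a$ from now on. Table 1 gives the resulting coordinates. The entries are accurate to within $0.005$ for every $a\in I$, which is enough for all the inequalities below.

| point | $x$ | $y$ | $z$ | image $(u,v)$ under $\pi$ |
|---|---:|---:|---:|---|
| $C$ | 0.5 | 0 | 0 | (1.040, −1.499) |
| $D$ | −0.5 | 0 | 0 | (−1.040, −1.499) |
| $Y$ | 0 | 0.720 | 0.481 | |
| $A$ | 0.178 | 0.804 | −0.5 | (0.181, 0.085) |
| $E$ | 0.140 | 0.583 | −0.5 | (0.143, −0.140) |
| $B$ | −0.234 | 1.566 | 0 | (−0.488, 1.758) |
| $Z$ | −0.781 | 0.740 | −0.144 | (−1.251, 0.032) |
| $F$ | −0.496 | 1.171 | −1 | (−0.335, 0.304) |

**Table 1.** The vertices of the roof. The last column is the view looking down from $Y$: the point $\pi(P)$ is $\bar P-\bar Y$ divided by the depth of $P$ below $Y$.

Now take any rational $\ell>2$ and let $P'$ denote the reflection of $P$ in the *midplane* $z=-\ell/2$. The *half-elbow* consists of:

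- the roof triangles $YDC$, $YCA$, $YAB$, $YBZ$, $YEZ$, $YDE$, $EZF$;
- their reflections in the midplane;
- the *front walls* $CAA'C'$ and $ABB'A'$;
- the *back walls* $DEE'D'$ and $EFF'E'$.

The top edge of each wall has length 1 and changes height by $\frac12$, so the walls are grid polygons.

**Theorem 3.** The half-elbow is a tube. One end is the $1\times\ell$ rectangle $CDD'C'$ in the plane $y=0$, and the other is the hexagon $BZFF'Z'B'$ in $\Pi$. The half-elbow lies on one side of each of these two planes and meets it only in the corresponding end.

**Proof.** Combinatorially, the part above the midplane is a disk. It is joined to its reflection along two disjoint boundary arcs, so the half-elbow is an annulus with the stated ends. The angle sums are as follows.

| vertex | number of triangles | wall angles | total |
|---|---|---|---|
| $Y$ | 6 | none | 360° |
| $A$ | 2 | 120°, 120° | 360° |
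| $E$ | 3 | 120°, 60° | 360° |
| $C$, $D$, $B$ | 2 | 60° | 180° |
| $Z$ | 3 | none | 180° |
| $F$ | 1 | 120° | 180° |

The roof lies strictly above the midplane, so it is enough to show that the upper half is embedded. We treat its eleven faces in three groups.

*The front walls.* By Table 1, $\bar C\bar A\bar B\bar Z\bar D$ is a strictly convex pentagon. The points $\bar Y$ and $\bar E$ lie in its interior, and $\bar F$ lies in the interior of the side $\bar B\bar Z$. So the vertical plane over any side supports the half-elbow, and each face meets such a plane only in the convex hull of its own vertices in that plane. For the sides $\bar C\bar A$ and $\bar A\bar B$, this shows that a front wall meets the other faces only in common vertices and edges. For the sides $\bar D\bar C$ and $\bar B\bar Z$, it proves the last assertion of the theorem.

*The five faces at $E$.* The edges leaving $E$ have, in cyclic order, the approximate directions

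$$\begin{aligned} v_1&=D-E=(-0.64,-0.58,0.50), & v_2&=Y-E=(-0.14,0.14,0.98),\\ v_3&=Z-E=(-0.92,0.16,0.36), & v_4&=F-E=(-0.64,0.59,-0.50),\end{aligned}$$

and $v_5=(0,0,-1)$. With $E$ as origin, each of the five faces lies in the sector $S_{ij}$ spanned by two consecutive directions $v_i,v_j$. Nonconsecutive sectors meet only at the origin:

- $x+2z$ is positive on $S_{12}$ and negative on $S_{34}$;
- $z$ is positive on $S_{12}$ and $S_{23}$, and negative on $S_{45}$;
- $y$ is positive on $S_{23}$ and $S_{34}$, and nonpositive on $S_{51}$.

If two consecutive sectors shared more than their common ray, then one would contain the far ray of the other, and two nonconsecutive sectors would share that ray. So these five faces meet one another properly.

*The triangles $YDC$, $YCA$, $YAB$, $YBZ$.* Use the central projection $\pi$ of Table 1, and denote the images by lowercase letters with a hat. The four triangles project to the path $\hat d\hat c\hat a\hat b\hat z$. This path is simple, so they meet one another properly. The five faces at $E$ project into the convex hull $\Delta$ of $\hat d,\hat e,\hat f,\hat z$, and the origin, which is the image of the downward direction.

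The function $2u+v$ exceeds $0.4$ at $\hat c,\hat a,\hat b$ and is less than $0.2$ on $\Delta$. The line $\hat d\hat c$ meets $\Delta$ only at $\hat d$, and the line $\hat b\hat z$ meets it only at $\hat z$. So the four triangles can meet the faces at $E$ only along $YD$ and $YZ$. These are edges of faces at $E$, and so they have already been dealt with. □

The mirror $\Pi$ has equation

$$x=-\kappa+y\cot\gamma,\qquad \kappa\approx1.27,\quad \gamma\approx56.5°.$$

The *elbow* is the union of the half-elbow and its reflection in $\Pi$. By Theorem 3, it is a tube with two rectangular ends. This way of obtaining an embedding, by confining one piece to a wedge and reflecting it, is used for tetrahedral chains by Elgersma and Wagon [6].

The line perpendicular to the first rectangle at its center meets $\Pi$ at distance $\lambda=\kappa\tan\gamma\approx1.92$. We call that point the *corner*. The corresponding line for the second rectangle passes through the same point. So the axis of the tube turns in the midplane through the angle

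$$\beta=2\gamma\approx113°.$$

For rational $c\in(0,\frac13)$, take $\ell=(1-c)/c$ and scale by $c$. We call the result the *$c$-elbow*. Its ends are $c\times(1-c)$ rectangles, so they fit the sleeves. They are at distance $c\lambda$ from the corner, and their sides of length $c$ are parallel to the midplane. The whole $c$-elbow lies within distance 1 of the corner.

**Corollary 4.** Attach to an end of the $c$-elbow a sleeve from the Sleeve Lemma with $\delta\le c$. The sleeve lies strictly on the same side of the mirror as the half-elbow it is attached to, and it meets that half-elbow only in their common rectangle.

**Proof.** The sleeve lies in $y\le0$, which gives the second assertion. For the first we need $x>-c\kappa+y\cot\gamma$ on the sleeve. Where $-\sqrt2\le y\le0$, we have $|x|<c<c\kappa$. Where $y\le-\sqrt2$, we have $|x|<\frac12<\sqrt2\cot\gamma$. □

## 4. The Conjugates of the Bend

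Identify the horizontal plane with $\mathbb C$ and let $\omega=e^{i\beta}$. Elbows that turn left or right produce the directions $\omega^k$. Sleeves have lengths that are positive rational multiples of $1/\sqrt2$. To bring the tube back to its start, we therefore want a vanishing sum of powers of $\omega$ with positive rational coefficients.

It is not enough for $\omega$ to be algebraic. Any such relation also holds for every conjugate of $\omega$, so a single positive real conjugate would rule it out. We show that there is none. The proof rests on the fact that the elbow is defined over a field of odd degree.

**Odd Degree Lemma.** The field $K=\mathbb Q(a)$ has degree 15 over $\mathbb Q$ and contains $\zeta$, $n$, $m^2$, and $\mu$. The projection of each roof vertex lies in $K\times mK$.

**Proof.** Multiply (1) by $a^2$ and substitute $an=(2-a)\zeta-1$. This gives $G=0$, where

$$G=(2+a)(2-a)^3\zeta^2-4(4-a^2)(1-a)\zeta+4(a^2-1)(a^2+a-1).$$

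Dividing $H$ by $G$, as polynomials in $\zeta$, leaves the linear equation

$$(2-a)\,U(a)\,\zeta+2V(a)=0, \tag{4}$$

where $U$ and $V$ are integer polynomials of degrees 7 and 8. Eliminating $\zeta$ between (4) and $G=0$ shows that $a$ is a root of

$$\begin{aligned}R(x)={}&x^{15}+22x^{14}+173x^{13}+568x^{12}+381x^{11}-2064x^{10}-3579x^9+3475x^8\\&+10064x^7-3096x^6-14624x^5+2608x^4+10176x^3-2560x^2-2304x+768 .\end{aligned}$$

The Appendix gives $U$, $V$, the elimination identity, and a proof that $R$ is irreducible. So $K$ has degree 15. In particular $U(a)\ne0$, and (4) puts $\zeta$ in $K$. The same then holds for $n$, $m^2$, and $\mu$.

Because $w=m(a+n+2)/(4m^2)$, the projections of $C,D,Y,A,A^*,Z^*$ lie in $K\times mK$. Dot products of vectors in this set lie in $K$, so reflection in a line through two of its points preserves the set. In the plane, $\rho$ is the product of the reflections in $\bar Y\bar C$ and $\bar Y\bar A$. This accounts for $\bar B$, $\bar E$, and $\bar Z$, and hence for $\bar F$. □

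**Theorem 5.** The number $\omega$ is algebraic and has no positive real conjugate.

**Proof.** Write $\bar B-\bar Z=(\xi,m\eta)$ with $\xi,\eta\in K$. This vector gives the direction of the mirror. So $t=\tan^2\gamma$ lies in $K$ and satisfies

$$t\,\xi^2=m^2\eta^2,\qquad (1+t)\,\xi^2=1-\zeta^2. \tag{5}$$

Also

$$t=-\left(\frac{\omega-1}{\omega+1}\right)^2, \tag{6}$$

so $\omega$ is algebraic.

We need one more identity. The vectors $\bar E-\bar Z$ and $\bar F-\bar Z$ have squared lengths $(\frac32-\zeta)(\frac12+\zeta)$ and $\zeta(2-\zeta)$, and their dot product is given by (2). Their Gram determinant is therefore $\zeta(\frac32-\zeta)$. The determinant of the two vectors themselves is $m\nu$ for some $\nu\in K$, so

$$m^2\nu^2=\zeta(\tfrac32-\zeta). \tag{7}$$

Suppose now that some embedding $\mathbb Q(\omega)\to\mathbb R$ sends $\omega$ to a positive number. That number is not 1. By (6), the embedding restricts to a real embedding of $\mathbb Q(t)$ that sends $t$ into $(-1,0)$. The degree of $a$ over $\mathbb Q(t)$ divides 15, and a real polynomial of odd degree has a real root. So this restriction extends to an embedding $\sigma:K\to\mathbb R$ with $-1<\sigma(t)<0$.

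Since $\xi\neq0$, applying $\sigma$ to (5) gives $\sigma(m^2)<0$ and $\sigma(\zeta)^2<1$. Since $\mu\ne0$, equation (3) then gives $\sigma(\zeta)(2-\sigma(\zeta))>0$. Hence $0<\sigma(\zeta)<1$. But now $\sigma$ makes the right side of (7) positive and the left side nonpositive, a contradiction. □

**Corollary 6.** There is an integer $N\ge1$ such that every element of $\mathbb Q(\omega)$ can be written as $\sum_{k=0}^Nq_k\omega^k$ with all $q_k$ positive and rational.

**Proof.** We use a classical theorem of Pólya [7, Thm. 56]: if a monic real polynomial $f$ is positive on $[0,\infty)$, then all coefficients of $(1+x)^jf(x)$ are positive for large $j$. By Theorem 5, this applies to the minimal polynomial of $\omega$. It gives a relation $\sum_{k=0}^Nr_k\omega^k=0$ with all $r_k$ positive and rational, and with $N$ at least the degree of $\omega$. Express a given element in powers of $\omega$ below that degree, and add a large multiple of the relation. □

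## 5. Closing the Loop

The elbows contribute multiples of $\lambda$ to the lengths along the axis, and the sleeves contribute multiples of $1/\sqrt2$. We will make the two contributions cancel separately.

**Definition 3.** Let $P$ be a simple closed polygon with edge vectors $q_1d_1,\dots,q_rd_r$, where the $d_j$ are unit vectors and indices are read mod $r$. We call $P$ a *spine* if:

**(a)** the angle between $d_j$ and $d_{j+1}$ is always $\beta$;

**(b)** the planes of the two corners at the ends of any edge coincide or are perpendicular;

**(c)** the lengths $q_j$ are rational;

**(d)** there are positive rational *weights* $c_j$ with $\sum c_j(d_j+d_{j+1})=0$.

**Thickening Lemma.** For any spine $P$, there is an equilateral torus bounding a solid torus whose core has the knot type of $P$.

**Proof.** Scale the weights so that each is less than $\frac13$. For a positive integer $M$, let $P_M$ be the polygon with edge vectors

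$$\Big(\frac{Mq_j}{\sqrt2}+\lambda c_{j-1}+\lambda c_j\Big)d_j .$$

Their sum is $\frac M{\sqrt2}\sum q_jd_j+\lambda\sum c_j(d_j+d_{j+1})=0$, so $P_M$ is closed. When scaled by $\sqrt2/M$, it converges to $P$. So for large $M$ it is simple and has the knot type of $P$, and its nonadjacent edges are as far apart as we wish.

By (a), we can place a $c_j$-elbow at the corner between $d_j$ and $d_{j+1}$, with its axis along the polygon. The two rectangles that face each other along edge $j$ are then at distance $Mq_j/\sqrt2$. By (b), their sides are parallel. For large $M$, the Sleeve Lemma joins them by a sleeve, with $\delta=\min c_j$.

Call this sleeve, together with the two adjoining half-elbows, the $j$th *limb*. It lies within distance 1 of edge $j$. Consider the mirror at one end of that edge. By Theorem 3 and Corollary 4, the sleeve and the near half-elbow lie on one side of the mirror and meet it only in a hexagon. For large $M$, the far half-elbow lies strictly on the same side. So each limb is embedded, and consecutive limbs meet only in their common hexagon. All other pairs of limbs are far apart. The union of the limbs is thus an embedded torus, and it is an equilateral torus by Lemma 2.

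It remains to identify the knot. Cap each limb with the two planar disks bounded by its hexagons. This gives a polyhedral sphere, which bounds a ball by Alexander's theorem [1]. Each ball lies in the convex hull of its limb, so the balls meet only in the caps and form a solid torus. Its core is isotopic to any simple closed curve on the surface that runs once along each limb.

Choose such a curve as follows. On an elbow, follow the front walls in the midplane. On a sleeve, move monotonically along the axis, staying in the plane of each corner until at distance 10 from it. Near each corner the curve is a simple planar arc, and in between it is a graph over an edge of $P_M$, within distance $\frac12$ of that edge. So it has the knot type of $P_M$. □

To construct spines, we first allow vertical edges and then tilt them. Write $e_k$ for the horizontal unit vector $\omega^k$. A *staircase* is a simple closed polygon with rational edge lengths such that:

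- each edge is vertical or has one of the directions $e_0,\dots,e_{N+1}$;
- consecutive horizontal edges have directions $e_k$ and $e_{k\pm1}$, and each of the turns from $e_k$ to $e_{k+1}$, $0\le k\le N$, occurs somewhere;
- each vertical edge lies between two horizontal edges that have the same direction.

**Staircase Lemma.** Every tame knot type contains a staircase.

**Proof.** Take a smooth oriented representative on which the height has only nondegenerate critical points. Turn a small neighborhood of each critical point about the vertical until the tangent there is $e_0$, and flatten it to a short edge in that direction. Replace each monotone arc between these extremal edges by fine steps, alternately vertical and horizontal. Begin and end with a vertical step, and use at least one horizontal step. Since $\mathbb Q(\omega)$ is dense in $\mathbb C$, we may assume that all vertices lie in $\mathbb Q(\omega)\times\mathbb Q$ and that the extremal edges have rational length.

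We now replace the other horizontal edges, one at a time. Let $XX_1$ be one of them, lying on an ascending arc; the descending case is the same. Choose a thin box around it, with vertical sides, that meets the polygon only in this edge and parts of its two vertical neighbors.

Apply Corollary 6 to $\bar X_1-\bar X-e_{N+1}$ and split each coefficient in half. This gives a plane path from $\bar X$ to $\bar X_1$ with rational edge lengths and successive directions

$$e_0,\ e_1,\ \dots,\ e_N,\ e_{N+1},\ e_N,\ \dots,\ e_1,\ e_0 .$$

Replace the path by $J$ copies of itself, each scaled by $1/J$, and merge the collinear edges where the copies meet. For large $J$, the new path lies within the projection of the box.

This plane path may cross itself. Lift it to space, starting at $X$, by inserting a tiny upward edge of rational length at the midpoint of each of its edges. Shorten the vertical edge that follows $X_1$ to compensate. Along the lifted arc the height never decreases, and each level set is a point or a simple path of at most two edges. So the arc is simple. A slight tilt makes it strictly ascending, so it is unknotted in the box, and the knot type has not changed.

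Every replacement begins and ends in the direction $e_0$, which is also the direction of the extremal edges. The final polygon is therefore a staircase. □

**Proof of Theorem 1.** Take a staircase $S$ of the given knot type. By the Thickening Lemma, it suffices to turn $S$ into a spine of the same type.

Let $\epsilon>0$ be rational. If a vertical edge has length $h$ and lies between two edges of direction $e_k$, replace it by a *ramp* of length $\epsilon h$ and direction

$$(\cos\beta)\,e_k\pm(\sin\beta)\,(0,0,1),$$

with the sign chosen according as the edge rises or falls. The vertical components of the edges still sum to 0. Because $\cos\beta=\frac12(\omega+\omega^{-1})$, the horizontal components now sum to $\epsilon g$, where $g\in\mathbb Q(\omega)$ does not depend on $\epsilon$. Use Corollary 6 to write $-g=\sum p_ke_k$. For each $k\le N$, lengthen one edge of direction $e_k$ by $\epsilon p_k$. The result is a closed polygon $P$ with rational edge lengths.

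If $P$ is stretched vertically by the factor $1/(\epsilon\sin\beta)$, its edge vectors converge to those of $S$ as $\epsilon\to0$. So for small $\epsilon$, the polygon $P$ is simple and has the knot type of $S$.

Every turning angle of $P$ is $\beta$. The plane of a corner is either horizontal or the vertical plane through its horizontal edge, and the two corners of a ramp lie in the same vertical plane. So conditions (a), (b), and (c) hold.

For (d), give weight $h$ to both corners of a ramp of length $\epsilon h$, and weight 1 to all other corners. The vertical component of $\sum c_j(d_j+d_{j+1})$ is $2\sin\beta\sum(\pm h)=0$, so this sum is an element $g_1$ of $\mathbb Q(\omega)$. Use Corollary 6 once more to write $-g_1/(1+\omega)=\sum p'_k\omega^k$. For each $k\le N$, add $p'_k$ to the weight of one corner that turns from $e_k$ to $e_{k+1}$. Since $e_k+e_{k+1}=(1+\omega)\omega^k$, the weighted sum becomes 0. Thus $P$ is a spine. □

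## 6. Open Questions

Every trapezoid in our construction is divided into several coplanar triangles. The trapezoids are what allow us to change the proportions of a rectangle, and the method does not work without them.

**Question 1.** Is there an equilateral torus in which no two adjacent triangles are coplanar?

We have made no attempt at economy. The number of elbows depends on the exponent in Pólya's theorem, and the number of triangles depends on a common denominator of all the lengths, so we expect our examples to be enormous. A mirror-symmetric elbow with bend angle exactly $2\pi/k$, confined to the wedge between its ends, would close up after $k$ copies.

**Question 2.** What is the least number of triangles in an equilateral torus? Is there one small enough to be folded by hand?

# Appendix: Formulas and Numerical Details

## The Sign Change

The positive solution of (1) is

$$n=\frac1{2-a}\left(-1+2\sqrt{\frac{(1-a)(3-a^2)}{2+a}}\,\right).$$

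This gives the following values at the ends of $I$.

| $a$ | $n$ | $\zeta$ | $H$ |
|---|---|---|---|
| −0.645 | 0.96118 | 0.14368 | −0.0015 |
| −0.644 | 0.96097 | 0.14415 | +0.0035 |

Table 1 uses the root $a\approx-0.64470$, for which $n\approx0.96112$, $\zeta\approx0.14382$, $\mu\approx0.5221$, $\cos2\theta\approx-0.9440$, and $\sin2\theta\approx0.3298$.

## The Elimination

Let

$$\begin{aligned}U&=a^7+14a^6+33a^5-86a^4-112a^3+256a^2-64,\\ V&=a^8+12a^7+20a^6-92a^5-12a^4+312a^3-212a^2-112a+80 .\end{aligned}$$

With $a$ and $\zeta$ regarded as indeterminates, long division gives

$$(2+a)(2-a)^5H\equiv(2-a)\,U\zeta+2V\pmod G,$$

which yields (4). Multiplying $G=0$ by $U^2/4$ and using (4) shows that the left side of the following identity vanishes at our value of $a$:

$$(4-a^2)V^2+2(2+a)(1-a)UV+(a^2-1)(a^2+a-1)U^2=3(a-2)^2R(a).$$

The identity is verified by expansion. Since $a\neq2$, it gives $R(a)=0$.

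## The Irreducibility of *R*

Modulo 2,

$$R(x)\equiv x^8(x^7+x^5+x^3+x+1),$$

and the second factor is irreducible over $\mathbb F_2$. We also use $\Phi(x)=R(2x)/256$, which is

$$\begin{aligned}&128x^{15}+1408x^{14}+5536x^{13}+9088x^{12}+3048x^{11}-8256x^{10}-7158x^9+3475x^8\\&\qquad+5032x^7-774x^6-1828x^5+163x^4+318x^3-40x^2-18x+3 .\end{aligned}$$

With $\varphi=x^2+x+1$, we have:

**(i)** $\Phi\equiv\varphi^4\pmod2$;

**(ii)** the remainder of $\Phi$ on division by $\varphi$ is $-3606x-4458$, which is not divisible by 4;

**(iii)** $\Phi\equiv(8x^3+10x+11)(x^8+4x^7+10x^6+14x^5+13x^4+2x^3+12x+9)\pmod{16}$.

The reduction of $R$ shows that seven of its roots are 2-adic units. By (i), the other eight have 2-adic valuation exactly 1.

Suppose that $R=R_1R_2$ with nonconstant monic integer factors. Choose the notation so that the degree-7 factor above divides $R_1$ mod 2. Then $R_2\equiv x^d\pmod 2$, where $d=\deg R_2$, so all roots of $R_2$ have valuation 1. Hence $\Phi_2(x)=2^{-d}R_2(2x)$ is a monic integer polynomial, and $\Phi=\Phi_1\Phi_2$ with $\Phi_1\in\mathbb Z[x]$.

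By (i), $\Phi_2\equiv\varphi^j$ and $\Phi_1\equiv\varphi^{4-j}\pmod2$ for some $j$ with $1\le j\le4$. If $j<4$, then both factors leave even remainders on division by $\varphi$, contradicting (ii). So $\Phi_2$ has degree 8 and $\Phi_1\equiv1\pmod2$.

Now work in $(\mathbb Z/16\mathbb Z)[x]$. There $\Phi_1$ and $8x^3+10x+11$ are units, because each is 1 plus a nilpotent. So $\Phi_2$ and the second factor in (iii) are monic polynomials of the same degree that divide each other, and they are equal. It follows that $\Phi_1\equiv8x^3+10x+11$, and in particular $\Phi_1(0)\equiv11\pmod{16}$. But $\Phi_1(0)$ divides $\Phi(0)=3$, and none of $\pm1,\pm3$ is congruent to 11. So $R$ is irreducible. □
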